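\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tq}{\tilde q}
\newcommand{\fract}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title{The integral obstruction class of $[\C^N/G]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

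\begin{abstract}
Bayer and Cadman gave a product formula, in the rational Chow ring, for the Euler class of the obstruction bundle in the genus zero Gromov--Witten theory of $[\C^N/\mu_r]$. We extend it to every finite group $G$, and prove it with only the order of the commutator subgroup inverted. For abelian groups it is an integral identity. After inverting $|G|$ we also obtain a formula in every genus, and the exact $K$-theory class in genus zero.

We show that no formula for the Chern classes in terms of local monodromy can hold for all families with fewer primes inverted.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes the Chern classes of the obstruction bundle of $[\C^N/G]$, for an arbitrary finite group $G$, without passing to rational coefficients. In genus zero the answer is a product of the same shape as the formula of Bayer and Cadman \cite{BC} for cyclic groups, except that the number of factors may be a fraction. We also determine, in every genus, which primes have to be inverted for a formula of this kind to exist.

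\subsection{The obstruction class of $[\C^N/G]$}
Let $G$ act linearly on $V=\C^N$. Let $\Mbar_{g,n}(BG)$ be the stack of balanced twisted stable maps \cite{AV,ACV}, with universal curve $\pi$ and universal map $f$. The Gromov--Witten invariants of $[V/G]$ are integrals of the equivariant Euler class $e_t$ of
\[
\Ob(V)=[R^1\pi_*f^*V]-[R^0\pi_*f^*V].
\]
For $G=\mu_r$ and $g=0$, the main theorem of \cite{BC} writes this Euler class as a finite product built from divisor classes.

That formula and its later generalizations are identities in the rational Chow ring, and they lose information in the simplest cases. For $N=1$, $G=\mu_3$ and three markings of age $2/3$, the moduli stack is $B\mu_3$ and the obstruction bundle is the standard character. Its first Chern class generates the integral Chow ring and vanishes rationally.

\subsection{Methods and results}\label{s:results}
Let $G'$ be the commutator subgroup of $G$, and let $\MM$ be a connected component of $\Mbar_{0,n}(BG)$. Each irreducible boundary divisor $\Delta\subset\MM$ lies over a divisor $D^T\subset\Mbar_{0,n}$, where $T\subset\{1,\dots,n-1\}$ is the set of markings cut off by the node. Let $r_\Delta$ be the order of the monodromy at this node.

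Write the eigenvalues of the monodromy at the $i$-th marking as $\exp(2\pi\sqrt{-1}\,\alpha_i^{(a)})$, with \emph{ages} $\alpha_i^{(1)},\dots,\alpha_i^{(N)}\in[0,1)$. Define $\alpha_\Delta^{(a)}$ in the same way, using the branch of the node on the side of the $n$-th marking, and let $\psi_\Delta$ be the $\psi$-class of that branch. The ages are numbered as in lemma \ref{lem:ages}; for a diagonal action, $a$ just labels the coordinates. Put
\[
\delta^{(a)}=\sum_{i<n}\alpha_i^{(a)},\qquad \delta_\Delta^{(a)}=\sum_{i\in T}\alpha_i^{(a)}.
\]
The rational classes $p\psi_n$ and $p\psi_\Delta$ that we need have explicit lifts $\psi_n^{(a)}(p)$ and $\psi_\Delta^{(a)}(p)$ with coefficients in $\Z[1/|G'|]$; see sections \ref{s:fractional} and \ref{s:ages}.

\begin{Thm*}
For every finite group $G$, the following holds in $A^*(\MM)\otimes\Z[1/|G'|]$:
\begin{equation}\label{eq:main}
e_t(\Ob V)=\prod_{a=1}^N\Biggl[\ \prod_{p=1-\alpha_n^{(a)}}^{\delta^{(a)}-1}\bigl(t+\psi_n^{(a)}(-p)\bigr)\cdot
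\prod_{\Delta}\ \prod_{p=\alpha_\Delta^{(a)}}^{\delta_\Delta^{(a)}-1}
\biggl(1+\frac{p\,r_\Delta\,\Delta}{t+\psi_\Delta^{(a)}(p)}\biggr)\Biggr].
\end{equation}
\end{Thm*}

This is theorem \ref{thm:main}. The lengths of the products lie in $\Z[1/|G'|]$, and a product of fractional length is defined by polynomial interpolation. For abelian $G$ all lengths are integers and nothing is inverted. For $G=\mu_r$, tensoring with $\Q$ gives \cite[Theorem 5.1.1]{BC}.

The proof has two steps. We first find the class of $R\pi_*L$ in the integral $K$-group, for any line bundle $L$ on a versal family of genus zero twisted curves (theorem \ref{thm:line}). This settles abelian groups, and also applies to spin structures. We then compare $V$ with a sum of characters. Once $|G'|$ is inverted, the difference is supported at the markings and nodes, where it can be computed.

If we invert $|G|$, then the second step compares $V$ with a trivial representation, and it works in every genus. Let $\mathbb E$ be the Hodge bundle and put $[x]_q=(q^x-1)/(q-1)$. The remaining notation is explained in section \ref{s:nodes}.

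\begin{Thm*}
For a versal family of twisted stable maps to $BG$ of any genus over a variety $S$, the following holds in $K(S)\otimes\Z[1/|G|]$:
\begin{equation}\label{eq:genus}
\Ob(V)=N([\mathbb E^\vee]-1)+\sum_{a=1}^N\Biggl(\sum_i\nu_*[\alpha_i^{(a)}]_q+
\sum_\Delta\nu_*\frac{[\alpha_\Delta^{(a)}]_q-[\alpha_\Delta^{(a)}]_{\tq}}{1-s}\Biggr).
\end{equation}
This determines the Chern classes of $\Ob(V)$ in $A^*(\Mbar_{g,n}(BG))\otimes\Z[1/|G|]$.
\end{Thm*}

This is theorem \ref{thm:genus}. In genus zero, theorem \ref{thm:exact} refines it to an identity in $K(\MM)\otimes\Z[1/|G|]$ on the moduli stack itself. That identity records how the automorphisms of a stable map act on the obstruction space, so it is finer than a Chern class formula even over $\Q$.

The right-hand sides of these formulas depend only on the \emph{local data}: the twisted curve, together with the restriction of $f$ to its markings and nodes. One would like an integral formula of this kind for all $G$ and $g$. Section \ref{s:optimal} shows that there is none, and that every prime we invert is needed.

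\begin{Thm*}
Let $\ell$ be a prime that divides $|G'|$ if $g=0$, or divides $|G|$ if $g\ge1$. There are a representation $V$ and two families of genus $g$ twisted stable maps to $BG$, with isomorphic local data, for which $\Ob(V)$ has different Chern classes in $A^*\otimes\Z_{(\ell)}$.
\end{Thm*}

Here monodromy may permute the markings, as it may in the $K$-theoretic forms of the first two theorems. For ordered markings in genus zero we show that, at a prime dividing $|G'|$, the Chern classes need not be polynomials in divisor classes. So \eqref{eq:main} cannot be improved there either.

\subsection{Relation to other work}
With rational coefficients, the Chern character of $\Ob(V)$ is known in every genus. It was computed by Chiodo \cite{Ch} for roots of line bundles and by Tseng \cite{Ts} for arbitrary $G$. Chiodo's formula is exponentiated to a graph sum in \cite{JPPZ}; see \cite{COS,LMN} for more recent formulas on spaces of admissible covers.

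The closest result to \eqref{eq:genus} is the relative Riemann--Hurwitz formula of Jarvis and Kimura \cite{JK}. It holds in rational $K$-theory localized at the augmentation ideal, which is isomorphic to the rational Chow ring. The images of our formulas in that ring are reformulations of these results. What is new, to our knowledge, is the control of torsion, the identities in the unlocalized $K$-group, and the determination of the primes.

We borrow two ideas. Before passing to rational Chern classes, Bayer and Cadman prove a wall-crossing formula in the $K$-group \cite[Theorem 4.3.1]{BC}. Theorem \ref{thm:line} is a closed counterpart of it, valid for all line bundles and proved differently. Localization to the markings and nodes is the method of \cite{JK}. The splitting by idempotents that we use for it is in the spirit of the decomposition theorem of Vezzosi and Vistoli \cite{VV}. Pappas \cite{Pa} uses localization for related integral questions about Galois modules.

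\subsection{Notations and conventions}
We work over $\C$. All stacks whose $K$-groups appear are smooth separated Deligne--Mumford stacks with quasi-projective coarse space. They are quotient stacks with the resolution property \cite{Kr}, so vector bundles and coherent sheaves define the same group $K$. A \emph{variety} is smooth and quasi-projective. Chow rings have integer coefficients \cite{EG}.

Throughout, $m$ is a positive integer, $\Lambda=\Z[1/m]$, and a subscript $\Lambda$ means tensoring with $\Lambda$. The total Chern class extends to $K_\Lambda$, and $e_t(x)=\sum_jc_j(x)t^{\rk x-j}$. For a vector bundle $L$ on the curve we put $\Ob(L)=-[R\pi_*L]$. As in \cite{BC}, $\fract x\in(0,1]$ is congruent to $x$ modulo $\Z$. If $\delta-\alpha$ is a negative integer, then $\sum_{p=\alpha}^{\delta-1}$ means $-\sum_{p=\delta}^{\alpha-1}$.

\section{Twisted curves and fractional products}

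\subsection{Markings and nodes}\label{s:nodes}
Let $\pi\colon\CC\to S$ be a family of balanced twisted curves, with stable marked coarse curves, over a smooth connected base. We call it \emph{versal} if the smoothing parameters of the nodes of any fiber are part of a system of local coordinates on $S$. Then $\CC$ is smooth. We allow monodromy to permute the markings, but in genus zero the $n$-th marking must be defined globally.

The universal curve over a component $\MM$ of $\Mbar_{g,n}(BG)$ is versal \cite[section 3]{ACV}, and so are its smooth base changes. For every $k$, some vector bundle over $\MM$ has an open substack $S$ which is a variety and whose complement has codimension greater than $k$. Then $A^j(\MM)=A^j(S)$ for $j\le k$ \cite{EG}. Identities between Chern classes can therefore be checked on versal families over varieties.

The markings and nodes form a disjoint union of smooth connected closed substacks $\ZZ_P\subset\CC$. Each is a gerbe, with cyclic stabilizer of order $r=r_P$, over a smooth stack $P$ with a finite unramified map $\nu\colon P\to S$. We write $P=i$ for markings and $P=\Delta$ for nodes. For markings $\nu$ is \'etale, and it is the identity if the markings are ordered.

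We call $\Delta$ \emph{oriented} if one branch of the node has been chosen over all of $\Delta$. In genus zero we always choose the branch on the side of the $n$-th marking, and we call the part of the curve on the other side the \emph{tail}. Unoriented nodes appear only in section \ref{s:genus}.

Let $u$ be the cotangent line along $\ZZ_P$ of the twisted curve, or of its chosen branch. Then $q=u^r$ descends to $P$, and $\psi_P=c_1(q)$. At a node, let $v$ be the cotangent line of the other branch. Then $s=uv$ is the conormal bundle of $\nu$. We put
\[
\tq=v^{-r}=qs^{-r},\qquad \theta(k)=\frac{s^{-k}-1}{1-s}.
\]
Thus $\theta(k)=s^{-1}+\dots+s^{-k}$ for an integer $k\ge0$. In any term indexed by $P$, the symbols $r,u,q,s,\tq$ refer to $P$.

A line bundle $L$ on $\CC$ has \emph{age} $p$ modulo $\Z$ along $P$ if $L|_{\ZZ_P}\otimes u^{rp}$ descends to $P$. We write $L_P(p)$ for the descended bundle, so that $L_P(p+1)=qL_P(p)$. Decomposing sheaves by age gives
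\[
K(\ZZ_P)=K(P)[u]/(u^r-q).
\]
If we write $x=\sum_{k=0}^{r-1}x_ku^{-k}$, then $x_0$ is the push-forward of $x$ to $P$.

\subsection{Sums and products of fractional length}\label{s:fractional}
A rational polynomial which maps the non-negative integers to $\Lambda$ is a $\Lambda$-linear combination of the polynomials $\binom xj$. It therefore maps $\Lambda$ to $\Lambda$.

Let $F(p)\in\Q[p][[y_1,\dots,y_k]]$ have coefficients in $\Lambda$ for all $p\in\alpha+\Z$. Each coefficient of $\sum_{j=0}^{x-1}F(\alpha+j)$ is such a polynomial in $x$. For $\delta-\alpha\in\Lambda$, substituting $x=\delta-\alpha$ defines
\[
\sum_{p=\alpha}^{\delta-1}F(p)\in\Lambda[[y_1,\dots,y_k]].
\]
If $F$ has constant term $1$, then $\prod_{p=\alpha}^{\delta-1}F(p)$ is defined in the same way; its coefficients are polynomials because it equals $\exp\sum\log F(p)$. The usual rules for joining and re-indexing ranges remain valid, being polynomial identities. Both $q^x$ and $[x]_q=\sum_{p=0}^{x-1}q^p$ lie in $\Lambda[[q-1]]$ for $x\in\Lambda$.

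Let $L$ have age $\beta$ along $P$. For $p\in\beta+\Lambda$ we put
\[
\psi_P^L(p)=c_1(L_P(\beta))+(p-\beta)\psi_P\in A^1(P)_\Lambda .
\]
On a variety, classes of rank zero are nilpotent, so there we can also define $L_P(p)=L_P(\beta)q^{p-\beta}$ and $\theta(rp)$ in $K(P)_\Lambda$.

\begin{Lem}\label{lem:chern}
Let $S$ be a variety and $\alpha,\delta\in\beta+\Lambda$. Then
\[
e_t\Bigl(\sum_{p=\alpha}^{\delta-1}L_P(p)\Bigr)=\prod_{p=\alpha}^{\delta-1}\bigl(t+\psi^L_P(p)\bigr).
\]
If $P=\Delta$ is a node and $\nu$ is an embedding, then
\[
e_t\Bigl(\nu_*\sum_{p=\alpha}^{\delta-1}L_\Delta(p)\theta(rp)\Bigr)=\prod_{p=\alpha}^{\delta-1}\Bigl(1+\frac{pr\Delta}{t+\psi^L_\Delta(p)}\Bigr).
\]
\end{Lem}

The first product means $t^{\delta-\alpha}\prod(1+\psi_P^L(p)/t)$. The second is a power series of the form $1+\Delta y$, where $\Delta$ stands for $c_1(s^{-1})$, and it is read as $1+\nu_*y$.

\begin{proof}
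Let $F$ be a rational power series in the classes $M_j-1$, for formal line bundles $M_j$. Define a series in the $c_1(M_j)$ by $\log c(F)=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\mathrm{ch}_k(F)$. This is linear in $F$, so $c$ turns fractional sums into fractional products.

If $F$ has coefficients in $\Lambda$, then up to terms of arbitrarily high order it is a $\Lambda$-linear combination of line bundles. Hence $c(F)$ has coefficients in $\Lambda$ and computes the Chern class in $A^*_\Lambda$. For the same reason, Riemann--Roch without denominators \cite[Theorem 15.3]{Fu} gives $c(\nu_*F)=1+\nu_*y$, where $c((1-s)F)=1+\Delta y$ as power series. It remains to note that $c(L_P(p))=1+\psi_P^L(p)$ and
\[
(1-s)L_\Delta(p)\theta(rp)=L_\Delta(p)s^{-rp}-L_\Delta(p).\qedhere
\]
\end{proof}

\section{Line bundles in genus zero}

In this section the genus is zero, the base may be a stack, and no prime is inverted. Let $L$ be a line bundle on $\CC$ with age zero at all markings except the $n$-th. Let $-\delta$ be its degree on the fibers, and $-\delta_\Delta$ its degree on the tails over $\Delta$.

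On a twisted curve, the degree of a line bundle is congruent modulo $\Z$ to the sum of its ages at the markings. Applying this to the whole curve and to the tails, we see that $L$ has age $-\delta$ at the $n$-th marking and age $\delta_\Delta$ along $\Delta$.

\subsection{Degree zero on the tails}
\begin{Lem}\label{lem:base}
If $L$ has degree zero on every tail, then
\[
L\cong\pi^*L_n(-\delta)\otimes\OO(-r_n\delta\ZZ_n),\qquad \Ob(L)=\sum_{p=\fract\delta}^{\delta-1}L_n(-p).
\]
\end{Lem}

\begin{proof}
The bundle $L(r_n\delta\ZZ_n)$ has age zero everywhere, so it descends to the coarse curve. It has degree zero on every component of every fiber, so it is pulled back from the base. Restricting to $\ZZ_n$ identifies it with $\pi^*L_n(-\delta)$.

The push-forward of $\OO(-r_n\delta\ZZ_n)$ to the coarse curve is $\OO(-\lceil\delta\rceil\sigma)$, where $\sigma$ is the $n$-th section. Filtering by order of vanishing along $\sigma$ gives $\Ob(\OO(-k\sigma))=\sum_{j=1}^{k-1}q^j$ for all $k\in\Z$. Now put $p=\delta-j$.
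\end{proof}

\subsection{Twisting by tails}
\begin{Thm}\label{thm:line}
For a versal family, the following holds in $K(S)$:
\[
\Ob(L)=\sum_{p=\fract\delta}^{\delta-1}L_n(-p)+\sum_\Delta\nu_*\sum_{p=\fract{\delta_\Delta}}^{\delta_\Delta-1}L_\Delta(p)\,\theta(rp).
\]
\end{Thm}

\begin{proof}
Define the \emph{size} of a tail to be its number of markings. By stability, distinct tails of the same size in one fiber are disjoint. So the family of tails $\pi_E\colon E\to\Delta$ embeds in $\CC$ as a Cartier divisor $E=E_\Delta$, and $\OO(E)|_{\ZZ_\Delta}=u^{-1}$. The bundle $\OO(E)$ has total degree $0$, degree $-1/r$ on the tails over $\Delta$, and degree $0$ on the tails over any $\Delta'\ne\Delta$. Indeed, these degrees can be computed on fibers with at most one node.

Suppose that $L$ has degree zero on all tails of smaller size than those over $\Delta$. We claim that the theorem holds for $L$ if and only if it holds for $L^+=L(E)$.

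The first sum is the same for both, because $E$ misses $\ZZ_n$. Let $\Delta'\ne\Delta$. If $E$ misses $\ZZ_{\Delta'}$, then the $\Delta'$-terms agree. Otherwise the tails over $\Delta'$ are smaller, so $\delta_{\Delta'}=0$, and both terms vanish since $\theta(0)=0$.

Put $\delta^+=\delta_\Delta+1/r$. We have $L_\Delta(p-1/r)=L^+_\Delta(p)$. Using $\theta(0)=0$ again, the $\Delta$-term for $L$ can be written as $\sum_{p=\fract{\delta^+}}^{\delta^+-1}L^+_\Delta(p)\theta(rp-1)$. So the $\Delta$-term increases by
\[
\sum_{p=\fract{\delta^+}}^{\delta^+-1}L^+_\Delta(p)\,s^{-rp}
=\sum_{p=\fract{\delta^+}}^{\delta^+-1}L^+|_{\ZZ_\Delta}\otimes v^{-rp}
=-[R\pi_{E*}(L^+|_E)].
\]
The last equality is lemma \ref{lem:base} for the family $E$, with the node as its last marking. By the exact sequence $0\to L\to L^+\to L^+|_E\to0$, the left-hand side of the theorem increases by $\nu_*$ of the same class. This proves the claim.

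Now go through the $\Delta$ in order of increasing size, and twist $L$ by $-r_\Delta\delta_\Delta E_\Delta$, one copy of $\pm E_\Delta$ at a time. We arrive at a bundle of degree zero on all tails, for which the theorem is lemma \ref{lem:base}.
\end{proof}

The proof also shows that
\begin{equation}\label{eq:L}
L\cong\pi^*L_n(-\delta)\otimes\OO\Bigl(-r_n\delta\ZZ_n+\sum_\Delta r_\Delta\delta_\Delta E_\Delta\Bigr).
\end{equation}

\section{Change of representation}

The goal of this section is proposition \ref{prop:compare}, which reduces an arbitrary representation to a sum of characters.

\subsection{Preparations}
The \emph{character} of a class in $K(\XX)_\Lambda$ assigns to each automorphism of a geometric point of $\XX$ its trace on the fiber.

\begin{Lem}\label{lem:idem}
\begin{enumerate}
\item An idempotent of $K(\XX)_\Lambda$ is determined by its character.
\item Let $\iota\colon\ZZ\to\XX$ be a smooth closed substack, and let $\lambda$ be the alternating sum of the exterior powers of its conormal bundle. Let $\eps\in K(\ZZ)_\Lambda$ be an idempotent such that $\lambda$ acts invertibly on $\eps K(\ZZ)_\Lambda$. Then
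\[
\iota_!\colon\eps K(\ZZ)_\Lambda\to K(\XX)_\Lambda,\qquad\iota_!x=\iota_*(x/\lambda),
\]
is multiplicative, and it extends characters by zero.
\end{enumerate}
\end{Lem}

\begin{proof}
Filter $K(\XX)$ by dimension of support. Each graded piece is a quotient of a sum of $K$-groups of residual gerbes, and each of these embeds in the representation ring of the geometric stabilizer. A class with zero character thus kills the graded pieces, so it is nilpotent. Two idempotents with nilpotent difference are equal. Part (2) follows from $\iota^*\iota_*x=\lambda x$ and the projection formula.
\end{proof}

\begin{Lem}\label{lem:eps}
Write $r=r'r''$, where $r'$ is a unit in $\Lambda$ and $r''$ is prime to $m$. In $\Lambda[[q-1]][u]/(u^r-q)$ put
\[
z=u^{r''}q^{-1/r'},\qquad\eps_u=\frac1{r'}(1+z+\dots+z^{r'-1}).
\]
Then $\eps_u$ is idempotent, $\eps_uu^k=\eps_uq^{k/r}$ whenever $r''$ divides $k$, and $1-u$ acts invertibly on the multiples of $1-\eps_u$.
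\end{Lem}

\begin{proof}
The first two claims follow from $z^{r'}=1$. The last can be checked modulo $q-1$. There $1-u$ divides $1-z$, which is a unit modulo $1+z+\dots+z^{r'-1}$ because $r'$ is a unit.
\end{proof}

We use the notation $\eps_w$ for any line bundle $w$ such that $w^r-1$ is nilpotent.

\begin{Lem}\label{lem:residue}
Over a coefficient ring in which $1-q$, $1-\tq$ and $1-s$ are invertible, we have for $0\le k<r$
\[
\Bigl(\frac{u^{-k}}{1-u}\Bigr)_0=\frac1{1-q},\qquad
\Bigl(\frac{u^{-k}}{(1-u)(1-v)}\Bigr)_0=\frac1{1-s}\Bigl(\frac1{1-q}-\frac{s^{-k}}{1-\tq}\Bigr).
\]
\end{Lem}

\begin{proof}
Use $u^{-k}=s^{-k}v^k$ and the identities
\begin{gather*}
\frac1{1-u}=\frac{1+\dots+u^{r-1}}{1-q},\qquad\frac v{1-v}=\frac{v+\dots+v^r}{1-v^r},\\
\frac{1-s}{(1-u)(1-v)}=\frac1{1-u}+\frac v{1-v}.\qedhere
\end{gather*}
\end{proof}

\subsection{Numbering the ages}\label{s:ages}
From now on $m$ is a multiple of $|G'|$. Call an element of $G$ \emph{regular} if its order is prime to $m$.

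\begin{Lem}\label{lem:ages}
There are characters $\chi_1,\dots,\chi_N\colon G\to\C^*$, of order prime to $m$, such that $V$ and $\bigoplus\chi_a$ have the same trace at every regular element. For each $e\in G$, the ages $\alpha^{(a)}\in[0,1)$ of $e$ on $V$ can be numbered so that:
\begin{enumerate}
\item $\alpha^{(a)}-\beta^{(a)}\in\Lambda$, where $\beta^{(a)}\in[0,1)$ is the age of $\chi_a(e)$;
\item the eigenspace $V_\alpha$ of age $\alpha$ has the same trace as $\bigoplus_{\alpha^{(a)}=\alpha}\chi_a$ at every regular element of the centralizer $C_G(e)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The elements whose order is a unit in $\Lambda$ form a normal subgroup $H\supset G'$ of index prime to $m$. By the Schur--Zassenhaus theorem, $H$ has a complement $A$, and every regular element is conjugate into $A$. Since $A\cong G/H$ is abelian, $V|_A$ is a sum of characters $\chi_a$. We regard them as characters of $G$.

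In the same way $H\cap C_G(e)$ has an abelian complement $B$ in $C_G(e)$, into which every regular element of $C_G(e)$ is conjugate. Write $e=e'e''$ as a product of powers of $e$, with $e'\in H$ and $e''$ regular. As $e''$ is central in $C_G(e)$, it lies in $B$.

Split $V$ into characters $\rho_a$ of the abelian group $\langle e,B\rangle$. Since $V|_B\cong\bigoplus\chi_a|_B$, we can number them so that $\rho_a|_B=\chi_a|_B$. Let $\alpha^{(a)}$ be the age of $\rho_a(e)$. Then (2) holds, and (1) follows from $\rho_a(e)/\chi_a(e)=\rho_a(e')$.
\end{proof}

We fix one such numbering for each conjugacy class. Let $f\colon\CC\to BG$ be a family of twisted stable maps. The monodromy $e_P$ is the image in $G$ of the automorphism acting on $u^{-1}$ by $\exp(2\pi\sqrt{-1}/r)$. Applying the lemma to $e_P$ defines $\alpha_P^{(a)}$ and $\beta_P^{(a)}$. We put $L^{(a)}=f^*\chi_a$, and write $\psi_P^{(a)}(p)$ for $\psi_P^L(p)$ with $L=L^{(a)}$. Inside a sum over $a$ we often omit the superscript.

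\subsection{Comparison with a sum of characters}
\begin{Prop}\label{prop:compare}
For a versal family of any genus over a variety $S$, with oriented nodes, the following holds in $K(S)_\Lambda$:
\[
\Ob(V)=\sum_{a=1}^N\Biggl(\Ob(L)+\sum_i\nu_*\sum_{p=\beta_i}^{\alpha_i-1}L_i(p)
-\sum_\Delta\nu_*\sum_{p=\beta_\Delta}^{\alpha_\Delta-1}L_\Delta(p)\,\theta(rp)\Biggr).
\]
\end{Prop}

\begin{proof}
Let $\eps$ be the characteristic function of the regular elements. It lies in the representation ring $R(G)_\Lambda$, by Brauer's characterization of characters. Indeed, let $H$ be as in the previous proof. A nilpotent subgroup of $G$ is a product $H_1\times H_2$ with $H_1\subset H$ and $|H_2|$ prime to $m$, and on it $|H|\eps$ is an integer multiple of the regular character of $H_1$.

Since $S$ is a variety, $\CC$ has stabilizers only along the $\ZZ_P$, and $f$ is injective on them. Along $\ZZ_P$ we have $\lambda=1-u$ or $\lambda=(1-u)(1-v)$. It acts invertibly on the multiples of $1-\eps_u$, by lemma \ref{lem:eps} and because $v\equiv u^{-1}$ modulo the nilpotent class $s-1$. Comparing characters, lemma \ref{lem:idem} gives
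\[
f^*\eps|_{\ZZ_P}=\eps_u,\qquad1-f^*\eps=\sum_P\iota_!(1-\eps_u).
\]
The class $U=f^*V-\sum_aL^{(a)}$ is killed by $f^*\eps$. Multiplying the second identity by $U$ and pushing forward, we get
\begin{equation}\label{eq:loc}
[R\pi_*U]=\sum_P\nu_*\bigl(U|_{\ZZ_P}/\lambda\bigr)_0 .
\end{equation}

The restriction of $f$ to $\ZZ_P$ factors through $BC_G(e_P)$, so each $V_\alpha$ defines a bundle on $\ZZ_P$. By lemma \ref{lem:ages}(2) we have $\eps_uV_\alpha=\eps_u\sum_{\alpha^{(a)}=\alpha}L^{(a)}$. By lemma \ref{lem:ages}(1), the integer $r(\alpha^{(a)}-\beta^{(a)})$ is divisible by $r''$. So lemma \ref{lem:eps} yields
\[
\eps_u\,V_\alpha u^{r\alpha}=\eps_u\sum_{\alpha^{(a)}=\alpha}L^{(a)}_P(\alpha).
\]
On both sides $\eps_u$ multiplies a class from $P$. As $(\eps_u)_0=1/r'$ is a unit, we may cancel $\eps_u$. Hence
\[
U|_{\ZZ_P}=\sum_{a=1}^NL_P(\beta)\bigl(q^{\alpha-\beta}u^{-r\alpha}-u^{-r\beta}\bigr).
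\]

Let $R=\Lambda[[q-1,s-1]]$. Each bracket is killed by $\eps_u$ already in $R[u]/(u^r-q)$, so its quotient by $\lambda$ exists in this ring. Since $R$ is a domain, we can compute the constant term of the quotient over the fraction field of $R$, by lemma \ref{lem:residue}. For a marking we get $-[\alpha-\beta]_q=-\sum_{p=\beta}^{\alpha-1}q^{p-\beta}$. For a node we get
\[
\frac{s^{-r\beta}[\alpha-\beta]_{\tq}-[\alpha-\beta]_q}{1-s}=\sum_{p=\beta}^{\alpha-1}q^{p-\beta}\theta(rp).
\]
Substituting into \eqref{eq:loc} proves the proposition.
\end{proof}

\section{Chern class formula}

\subsection{Main theorem}
Let the genus be zero and $m=|G'|$. As in section \ref{s:results}, $\delta^{(a)}$ is the sum of the $\alpha_i^{(a)}$ over all markings of a fiber except the $n$-th, and $\delta_\Delta^{(a)}$ is their sum over the markings on a tail.

\begin{Thm}\label{thm:main}
For a versal family of genus zero twisted stable maps to $BG$ over a variety $S$, the following holds in $K(S)\otimes\Z[1/|G'|]$:
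\begin{equation}\label{eq:mainK}
\Ob(V)=\sum_{a=1}^N\Biggl(\ \sum_{p=1-\alpha_n}^{\delta-1}L_n(-p)+\sum_\Delta\nu_*\sum_{p=\alpha_\Delta}^{\delta_\Delta-1}L_\Delta(p)\,\theta(rp)\Biggr).
\end{equation}
Consequently, \eqref{eq:main} holds on every component of $\Mbar_{0,n}(BG)$.
\end{Thm}

\begin{proof}
For each $a$ and each $i\ne n$ choose $d_i\in\beta_i+\Z$. Let $d$ and $d_\Delta$ be their sums, formed like $\delta$ and $\delta_\Delta$. The bundle $L'=L(-\sum_{i\ne n}r_id_i\ZZ_i)$ has age zero at the markings $i\neq n$, degree $-d$, and degree $-d_\Delta$ on the tails. It agrees with $L$ near $\ZZ_n$ and near the nodes. Filtering by order of vanishing along the $\ZZ_i$ gives
\[
\Ob(L)=\Ob(L')-\sum_{i\ne n}\nu_*\sum_{p=\beta_i}^{d_i-1}L_i(p).
\]
Apply theorem \ref{thm:line} to $L'$. Here $\fract d=1-\beta_n$, and the lower limit $\fract{d_\Delta}$ may be replaced by $\beta_\Delta$ since $\theta(0)=0$. Inserting the result in proposition \ref{prop:compare} and joining the ranges, we obtain
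\[
\Ob(V)=\sum_{a=1}^N\Biggl(\ \sum_{p=1-\alpha_n}^{d-1}L_n(-p)+\sum_{i\ne n}\nu_*\sum_{p=d_i}^{\alpha_i-1}L_i(p)
+\sum_\Delta\nu_*\sum_{p=\alpha_\Delta}^{d_\Delta-1}L_\Delta(p)\,\theta(rp)\Biggr).
\]

The right-hand side is defined for all $d_i\in\beta_i+\Lambda$. It has the form of a finite sum $\sum_I\binom{\mathbf x}Iz_I$, where $\mathbf x=(d_i^{(a)}-\beta_i^{(a)})_{i,a}$, the $I$ are multi-indices, and the classes $z_I\in K(S)_\Lambda$ do not depend on $\mathbf x$. We have shown that it is constant for integral $\mathbf x$. Taking finite differences gives $z_I=0$ for $I\ne0$, so the identity holds for all $d_i\in\beta_i+\Lambda$.

By lemma \ref{lem:ages}(1) we may now take $d_i=\alpha_i$. The middle sum disappears, and we get \eqref{eq:mainK}. When the markings are ordered, every $\nu$ is an embedding, because a fiber has at most one node cutting off a given set of markings. Formula \eqref{eq:main} then follows from lemma \ref{lem:chern} and the approximation in section \ref{s:nodes}.
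\end{proof}

\subsection{Remarks on the formula}
Since $L^{(a)}$ is torsion, $\psi_P^{(a)}(p)$ equals $p\psi_P$ rationally. The divisors $\Delta$ over $D^T$ are disjoint, and $D^T$ pulls back to $\sum r_\Delta\Delta$. For $G=\mu_r$ we therefore recover the formula of \cite{BC}, since a factor with $p=0$ equals $1$. To let a larger torus act, apply the theorem to each of its weight spaces in $V$.

The right-hand side of \eqref{eq:main} is a polynomial in divisor classes of $\MM$ in each degree. Indeed, $\psi_\Delta$ is the restriction of a divisor class on $\Mbar_{0,n}$ \cite[Appendix]{BC}. Restricting \eqref{eq:L} for $L'$ to $\ZZ_\Delta$ shows that $L_\Delta(d_\Delta)$ is the restriction of $L_n(-d)\otimes\OO(\sum r_{\Delta'}d_{\Delta'}\Delta')$. Here $\Delta'$ runs over the boundary divisors whose set $T'$ strictly contains $T$.

Theorem \ref{thm:line} does not require $L$ to be torsion. Let $L$ be the universal $k$-th root of $\omega_{\log}^j$ in genus zero, with ages $\beta_i\in[0,1)$. Twisting by $-\sum_{i<n}r_i\beta_i\ZZ_i$ does not change $\Ob(L)$. So its Euler class is given integrally by \eqref{eq:main} with $N=1$ and
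\[
\delta=\sum_{i<n}\beta_i-\frac jk(n-2),\qquad\delta_\Delta=\sum_{i\in T}\beta_i-\frac jk(|T|-1).
\]
For $j=1$ this includes Witten's spin class in genus zero, up to the usual sign.

For an example with fractional lengths, let $V$ be the standard representation of $S_3$. Then $\Lambda=\Z[1/3]$, $\chi_1$ is trivial and $\chi_2$ is the sign. Take connected covers with four transpositions. Then $\Ob(V)=0$, and $\MM$ has degree $4$ over $\Mbar_{0,4}$. There are three boundary points with $r_\Delta=3$, and at each of them $\sum_pp=1/9$ for both values of $a$. In degree one the theorem says that $\psi_4^{(2)}(-\frac12)+\frac23\sum_{r_\Delta=3}\Delta=0$. The degree of this class is indeed $-2+2$.

\subsection{Higher genus}\label{s:genus}
Let $m=|G|$. Suppose that monodromy exchanges the branches of the node over $\Delta$. If $r_\Delta=1$, we omit $\Delta$ from \eqref{eq:genus}. Otherwise $e_\Delta\ne1$ is conjugate to its inverse, so $|G|$ is even. In this case we read $\nu_*$ as half the push-forward from the double cover $\widetilde\Delta\to\Delta$ that orders the branches.

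\begin{Thm}\label{thm:genus}
Formula \eqref{eq:genus} holds in $K(S)\otimes\Z[1/|G|]$ for every versal family of twisted stable maps to $BG$ over a variety $S$.
\end{Thm}

\begin{proof}
All $\chi_a$ are trivial, so $\beta=0$, $L_P(p)=q^p$ and $\Ob(L)=[\mathbb E^\vee]-1$. If all nodes are oriented, the theorem is proposition \ref{prop:compare}.

Consider an unoriented $\Delta$ in the proof of that proposition. If $r_\Delta=1$, then $1-f^*\eps$ vanishes on $\ZZ_\Delta$, and there is no contribution. Otherwise $2$ is invertible. Half the push-forward of $\OO_{\widetilde\Delta}$ is an idempotent of rank one on the variety $\Delta$, so it equals $1$. By the projection formula, pull-back from $K(\ZZ_\Delta)_\Lambda$ to the double cover is split by half the push-forward. We can therefore check the invertibility of $\lambda$, and compute the term of \eqref{eq:loc}, on the double cover.
\end{proof}

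Suppose that the markings are ordered and that every $\Delta$ with $r_\Delta>1$ is embedded and oriented. This holds, for example, over curves of compact type when $G$ is abelian. Then lemma \ref{lem:chern} gives
\[
e_t(\Ob V)=\Bigl(\frac{e_t(\mathbb E^\vee)}t\Bigr)^N\prod_{a=1}^N\Biggl[\ \prod_{i=1}^n\prod_{p=0}^{\alpha_i^{(a)}-1}(t+p\psi_i)\cdot
\prod_\Delta\prod_{p=0}^{\alpha_\Delta^{(a)}-1}\Bigl(1+\frac{p\,r_\Delta\,\Delta}{t+p\psi_\Delta}\Bigr)^{-1}\Biggr].
\]
For any other $\Delta$, the factor has to be replaced by the Euler class of the corresponding term of \eqref{eq:genus}.

\subsection{The exact class in genus zero}
Let $m=|G|$, and let $\MM$ be a component of $\Mbar_{0,n}(BG)$. The bundles $q$ and $\tq$ come from $\Mbar_{0,n}$ or its boundary divisors. Hence $q-1$ and $\tq-1$ are nilpotent on the stack itself, although $s-1$ need not be. Write
\[
f^*V|_{\ZZ_P}=\sum_{k=0}^{r-1}V_{P,k}u^{-k},
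\]
where the $V_{P,k}$ are vector bundles on $P$.

\begin{Thm}\label{thm:exact}
The following holds in $K(\MM)\otimes\Z[1/|G|]$:
\begin{multline*}
[R\pi_*f^*V]=\sum_kV_{n,k}\,q^{-k/r}+\sum_{i=1}^n\sum_kV_{i,k}\,[-k/r]_q\\
+\sum_\Delta\nu_*\sum_kV_{\Delta,k}\,\frac{[-k/r]_q-s^{-k}[-k/r]_{\tq}}{1-s}.
\end{multline*}
\end{Thm}

The division takes place in $R=\Lambda[[q-1,\tq-1]][s]/(s^r\tq-q)$. In this ring $1-s$ divides the numerator, and $1-s$, $1-q$, $1-\tq$ are not zero divisors.

\begin{proof}
Call a class \emph{flat} if it lies in the image of a homomorphism from a finite \'etale $\Lambda$-algebra. Flat classes form a subalgebra containing the idempotents, and they are preserved by ring homomorphisms and by $\iota_!$. The class $f^*V$ is flat because $R(G)_\Lambda$ is \'etale.

A flat class with zero character vanishes. To see this, write the \'etale algebra as a product of domains. If the unit of a factor has zero character, then that factor maps to zero by lemma \ref{lem:idem}(1). Otherwise, evaluation at a suitable automorphism embeds the factor in a field of characteristic zero.

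We now decompose $f^*V$. Substituting $u=q^{1/r}$, or $u=s\tq^{1/r}$ at a node, gives flat classes
\[
\phi_P=\sum_kV_{P,k}\,q^{-k/r},\qquad\phi'_\Delta=\sum_kV_{\Delta,k}\,s^{-k}\tq^{-k/r}.
\]
The automorphisms of a point $b\in\MM$ act trivially on the coarse curve. So at a point over $b$ which is neither a marking nor a node, the fiber of $f^*V$ is a representation of $\Aut(b)$. It depends only on the irreducible component containing the point. The character of $\phi_P$ at $\gamma\in\Aut(b)$ is the trace on $f^*V$ of the lift of $\gamma$ that acts trivially on $u$, and this lift fixes the chosen branch. Thus $\phi_P$ has the character of the representation belonging to that branch. Likewise $\phi'_\Delta$ has the character belonging to the other branch.

On $E=E_\Delta$ put $w=\OO(-E)|_E=s\otimes\OO_E(\ZZ_\Delta)$. Its $r$-th power comes from a boundary divisor of $\Mbar_{0,n+1}$, so we can define the flat class
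\[
J_\Delta=\iota_{E!}\bigl((1-\eps_w)\,\pi_E^*(\phi'_\Delta-\phi_\Delta)\bigr).
\]
Away from $\ZZ_\Delta$ we have $w=s$, and $\eps_s(\phi'_\Delta-\phi_\Delta)=0$ by lemma \ref{lem:eps}. So on $E\setminus\ZZ_\Delta$ the character of $J_\Delta$ is that of $\phi'_\Delta-\phi_\Delta$. Put
\[
x=f^*V-\pi^*\phi_n-\sum_\Delta J_\Delta .
\]
Telescoping along the path from the $n$-th marking shows that the character of $x$ vanishes outside the $\ZZ_P$. It also shows, by comparing characters of flat classes, that
\[
x|_{\ZZ_i}=f^*V-\phi_i,\qquad x|_{\ZZ_\Delta}=f^*V-\phi_\Delta-(1-\eps_u)(\phi'_\Delta-\phi_\Delta).
\]
Both expressions are killed by $\eps_u$, and the second is also killed by $\eps_v$. So $\iota_!$ applies to them, with the idempotents $1-\eps_u$ and $(1-\eps_u)(1-\eps_v)$. Comparing characters once more gives $x=\sum_P\iota_!(x|_{\ZZ_P})$.

It remains to push forward. All terms are linear in the $V_{P,k}$ with universal coefficients, which we may compute in the total ring of fractions of $R$. The class $\pi^*\phi_n$ gives the first sum of the theorem. By lemma \ref{lem:residue}, the markings give the second.

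For the nodes, we claim that every $F\in\Lambda[[w^r-1]][w]$ satisfies
\[
[R\pi_{E*}F(w)]=\Bigl(\frac{F(u)}{1-v}\Bigr)_0+\frac{F(s)}{1-\tq}.
\]
For $F=w^j$ with $j\ge0$, both sides equal $s^j(1+\tq+\dots+\tq^{\lfloor j/r\rfloor})$. The general case follows by linearity and continuity. Take $F=(1-\eps_w)/(1-w)$ to compute $R\pi_*J_\Delta$. The first term on the right cancels the contribution of the last term of $x|_{\ZZ_\Delta}$. The total contribution of $\Delta$ is therefore $\nu_*$ of
\[
\Bigl(\frac{f^*V-\phi_\Delta}{(1-u)(1-v)}\Bigr)_0+\frac{\phi'_\Delta-\phi_\Delta}{(1-s)(1-\tq)}
=\sum_k\frac{V_{\Delta,k}}{1-s}\Bigl(\frac{1-q^{-k/r}}{1-q}-s^{-k}\,\frac{1-\tq^{-k/r}}{1-\tq}\Bigr),
\]
again by lemma \ref{lem:residue}. This is the third sum.
\end{proof}

\section{Optimality of the coefficients}\label{s:optimal}

The two propositions of this section prove the third theorem of the introduction. Let $\ell$ be a prime.

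\subsection{Primes dividing $|G'|$}
\begin{Prop}\label{prop:comm}
Suppose that $\ell$ divides $|G'|$ and that $V$ is faithful.
\begin{enumerate}
\item For every $n\ge3$, some Chern class of $\Ob(V)$ on $\Mbar_{0,n}(BG)$ is not a polynomial in divisor classes with coefficients in $\Z_{(\ell)}$.
\item In every genus there are two families of twisted stable maps to $BG$ over $B\mu_\ell$, with connected covers and isomorphic local data, for which $\Ob(V)$ has different Chern classes.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose $h\in G'$ of order $\ell$. We have $A^*(B\mu_\ell)=\Z[\xi]/(\ell\xi)$, where $\xi$ is the first Chern class of the standard character $\chi$. The Chern class of $\sum_{j=0}^{\ell-1}n_j\chi^j$ is $\prod_j(1+j\xi)^{n_j}$. By unique factorization in $\mathbb F_\ell[\xi]$, it equals $1$ only if $n_j=0$ for all $j\ne0$.

(1) On the component $\Mbar_{0,n}\times BG$ we have $\Ob(V)=-[V]$. Restrict to $\mathrm{pt}\times B\langle h\rangle$. Every line bundle becomes trivial, because $h\in G'$. The Chern class of $V$ does not.

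(2) Write $h^{-1}=\prod_ja_j\cdot(b_ja_j^{-1}b_j^{-1})$ and compare with $1=\prod_ja_j\cdot a_j^{-1}$. Append the pair $(c,c^{-1})$ to both products, for every $c\in G$. We obtain generating tuples $(g_1,\dots,g_k)$ and $(g'_1,\dots,g'_k)$ of $G$, with $g_i'$ conjugate to $g_i$, such that $\prod g_i=h\prod g_i'=1$.

Choose distinct points $x_1,\dots,x_k\in\C^*$. Let $\CC_0$ be $\mathbb P^1$ with an untwisted marking at $\infty$, and with markings of the order of $g_i$ at the $\ell$-th roots of $x_i$. The group $\mu_\ell$ acts by rotation, and $\CC=[\CC_0/\mu_\ell]\to B\mu_\ell$ is a family of twisted curves. Its total space is an orbifold line with special points $0,x_1,\dots,x_k,\infty$. Define two maps $\CC\to BG$ by the monodromies
\[
(1,g_1,\dots,g_k,1)\qquad\text{and}\qquad(h,g_1',\dots,g_k',1).
\]
They have isomorphic local data, since $0$ is not a marking.

By Riemann--Roch, the two classes $\Ob(V)\in R(\mu_\ell)$ have the same rank. By the holomorphic Lefschetz formula on $\mathbb P^1$, their traces at a generator differ by $\pm(\mathrm{tr}(h|V)-N)/(1-\zeta)$, where $\zeta$ is a primitive $\ell$-th root of unity. This is not zero. The difference of the two classes is thus a non-zero class of rank zero, so their Chern classes differ.

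For $g\ge1$, attach a constant marked curve of genus $g$ at $\infty$, with the trivial cover. This adds the same class to both sides.
\end{proof}

\subsection{The remaining primes in positive genus}
\begin{Prop}\label{prop:genus}
Suppose that $g\ge1$ and that $\ell$ divides $|G|$ but not $|G'|$. There are a character $V$ of $G$ and two maps from a smooth projective curve $S$ to $\Mbar_{g,2}(BG)$, with isomorphic local data, such that the classes $c_1(\Ob V)$ differ by an element of order $\ell$ in $\Pic S$.
\end{Prop}

\begin{proof}
A subgroup $\mu_\ell\subset G$ injects into $G/G'$, so its standard character extends to $G$. We may therefore assume that $G=\mu_\ell$.

Let $(X,x_0)$ be a smooth pointed curve of genus $g$, embedded in its Jacobian $J$. Let $\PP$ be the Poincar\'e bundle on $X\times J$, trivial along $x_0$. Put
\[
S=\{(x,y)\in X\times J:\ \ell y=[x-x_0]\}.
\]
This is a connected \'etale cover of $X$ of degree $\ell^{2g}$. Its fundamental group maps onto $\ell H_1(X,\Z)$, so the projection $y\colon S\to J$ is surjective on fundamental groups.

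The sections $\sigma_1=x_0$ and $\sigma_2=x$ of $X\times S\to S$ meet transversally in $\ell^{2g}$ points. The bundle $\OO(\sigma_2-\sigma_1)$ differs from $\PP^\ell$ by a bundle of degree $\ell^{2g}$ on $S$. So it has an $\ell$-th root $M=\PP\otimes\pi^*B$. Blow up the intersection points and take $\ell$-th roots along the proper transforms $\tilde\sigma_1,\tilde\sigma_2$. We get a versal family of twisted curves, on which $L=M(\ZZ_1-\ZZ_2)$ has trivial $\ell$-th power. This defines the first map.

Let $\eta_J$ be a line bundle of order $\ell$ on $J$, and let $\eta$ be its restriction to $X$. The second map is given by $L\otimes\eta$. The $\mu_\ell$-torsor $\eta$ is trivial along $\sigma_1$ and at the finitely many nodes. It is also trivial along $\sigma_2$, because multiplication by $\ell$ kills $H^1(J,\mu_\ell)$. So the local data are isomorphic.

The push-forward of $L$ to the coarse curve is $W=M(-\tilde\sigma_2)$. Write $\eta=\OO(\sum n_jx_j)$, with $x_j\ne x_0$ and $\sum n_j=0$. The sections $x_j\times S$ are disjoint and have trivial normal bundles. Hence
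\[
[R\pi_*(W\otimes\eta)]-[R\pi_*W]=\sum_jn_j[W|_{x_j\times S}].
\]
The determinant of this class is $y^*\bigl(\bigotimes_j\PP_{x_j}^{n_j}\bigr)\otimes\sigma_2^*\eta^{-1}=y^*\eta_J$. It has order $\ell$, since $y$ is surjective on fundamental groups.
\end{proof}

A variant gives counterexamples in genus zero with ordered markings. Let $\ell$ be odd, let $X=S$ be an elliptic curve, and use the sections $\sigma_1=-\ell y$ and $\sigma_2=\ell y$, with $M=\PP^2$. The involution $-1$ of $X$ sends $L$ and $L\otimes\eta$ to their inverses. Dividing by it gives two maps $S\to\Mbar_{0,5}(BG)$, where $G=\mu_\ell\rtimes\{\pm1\}$ is dihedral. They agree at the marking of order $\ell$, as before. They also agree at the markings and nodes of order two, because a reflection generates its own centralizer. For the representation induced from the standard character of $\mu_\ell$, the first Chern classes differ by $\pm2c_1(\eta_J)\ne0$.

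For a general group and ordered markings, proposition \ref{prop:comm}(1) excludes only formulas in divisor classes. We do not know whether, for some groups, the higher Chern classes of the bundles $V_{P,k}$ give a formula on $\Mbar_{0,n}(BG)$ at a prime dividing $|G'|$.

\end{document}
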